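\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\dmin}{d^{\min}}
\newcommand{\dmax}{d^{\max}}

\title{The Hajnal--Szemer\'edi theorem in graphs and digraphs\\
by halving the colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, DeBiasio, Kierstead, Wei, and Yan~\cite{CDKWY} showed that a digraph
in which every vertex has indegree or outdegree less than $k$ has an equitable
acyclic $k$-coloring, computable in polynomial time. Their proof quotes the
Hajnal--Szemer\'edi theorem and its algorithmic version. We give a short proof
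that quotes nothing. Its core is a one-page proof of the Hajnal--Szemer\'edi
theorem: cut the graph into two parts, give each part half of the colors, and
enlarge the part that is too small one vertex at a time. A single count finds
the next vertex. The proof, as written, is an $O(kn^2)$ algorithm for both
graphs and digraphs.
\end{abstract}

\noindent\textbf{Keywords:} Equitable coloring; acyclic coloring; digraphs;
vertex partitions.

\noindent\textbf{Mathematics Subject Classifications:} 05C15; 05C20; 05C85.

\section{Introduction}

Graphs and digraphs are finite and have no loops or repeated edges, although a
digraph may contain two opposite arcs. An \emph{equitable $k$-coloring} of a
graph is a partition of its vertices into $k$ independent sets, possibly empty,
whose sizes differ by at most one. The basic result on such colorings answered
a question of Erd\H{o}s.

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
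For each positive integer $k$, every graph of maximum degree less than $k$ has
an equitable $k$-coloring.
\end{theorem}

Kierstead and Kostochka~\cite{KK} shortened the original proof, and with Mydlarz
and Szemer\'edi~\cite{KKMS} they showed how to color an $n$-vertex graph in this
way in time $O(kn^2)$. See~\cite[Section~2]{KKX} for a streamlined account.
Very recently DeBiasio~\cite{DeB} gave a different proof, based on a cut
introduced by Catlin~\cite{Cat}. It is the simplest earlier proof that we know.

For a digraph $D$, an \emph{equitable acyclic $k$-coloring} is defined in the
same way, except that each class is only required to contain no directed cycle.
Write $d^+(v)$ and $d^-(v)$ for the outdegree and indegree of $v$, and write
$d(v)$, $\dmin(v)$, and $\dmax(v)$ for their sum, minimum, and maximum. The
largest values of these five functions on $V(D)$ are $\Delta^+(D)$,
$\Delta^-(D)$, $\Delta(D)$, $\Delta^{\min}(D)$, and $\Delta^{\max}(D)$.
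Our aim is a simple proof of the following theorem.

\begin{theorem}[Chang, DeBiasio, Kierstead, Wei, and
Yan~{\cite[Theorem~1.4]{CDKWY}}]\label{thm:main}
Let $k$ be a positive integer. A digraph $D$ has an equitable acyclic
$k$-coloring, and one can be computed in polynomial time, under any one of these
hypotheses:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\Delta^{\min}(D)\le k-1$;
\item $\Delta^{\bullet}(D)\le k-1$, where $\bullet\in\{+,-\}$ is fixed;
\item $\Delta(D)\le 2k-1$;
\item $\Delta^{\max}(D)\le k-1$.
\end{enumerate}
Each of the four existence statements is equivalent to Theorem~\ref{thm:HS}.
\end{theorem}

Existence under (ii) and (iii) is due to Czygrinow, DeBiasio, Kierstead, and
Molla~\cite{CDKM}, and existence under (i) was conjectured by
Treglown~\cite{Tre} in terms of transitive tournament factors. The proof
in~\cite{CDKWY} passes to a graph by a short argument of Aboulker, Oijid, Petit,
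Rocton, and Simon~\cite{AOPRS}, and then quotes \cite{HS} and~\cite{KKMS}.
Almost all of the difficulty lies in those two quoted results. We keep the
reduction, and replace both results by the argument of Section~\ref{sec:graphs}.

As in~\cite{DeB}, we cut the graph and apply induction to the two sides. There,
the numbers of colors are read off from the sizes of the sides, and a further
class must be built across the cut when these sizes leave remainders. This takes
an estimate for moving whole independent sets across the cut, a set dominating
the vertices of excessive degree, two greedy constructions, and an exchange
lemma. We need none of these steps. We fix the numbers of colors in advance as
$\floor{k/2}$ and $\ceil{k/2}$, take the classical partition of
Lov\'asz~\cite{Lov}, and correct the sizes afterwards (Lemma~\ref{lem:grow}).

The recoloring move and the count in Lemma~\ref{lem:grow} are adapted from the
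solo-neighbor argument of~\cite{HS,KK}; compare Case~1 and the first count
in~\cite[Sections~2.1--2.2]{KKX}. In those proofs the count can fail when more
than half of the classes take part in the recoloring. That possibility calls for
a second kind of exchange, a second count over a family of terminal classes, and
a secondary induction. The new point here is that, after halving, this case
never arises.

\subsection{Notation}

For a vertex set $X$ in a graph $G$, let $G[X]$ be the subgraph it induces, let
$e(X)$ be the number of edges of $G[X]$, and let $d_X(v)$ be the number of
neighbors of $v$ in $X$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to
$X+v$ and $X-v$. The maximum degree of $G$ is $\Delta(G)$, taken to be $0$ if
$G$ has no vertices. Parts of a partition may be empty.

\section{The graph case}\label{sec:graphs}

Fix a positive integer $s$. Call a vertex set \emph{$j$-good} if it can be
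partitioned into $j$ independent sets, each of size at most $s$.

\subsection{Splitting and growing}

\begin{lemma}[Lov\'asz~\cite{Lov}]\label{lem:split}
Let $a,b$ be positive integers and let $G$ be a graph with $\Delta(G)<a+b$.
Then $V(G)$ has a partition $(A,B)$ with $\Delta(G[A])<a$ and $\Delta(G[B])<b$.
\end{lemma}

\begin{proof}
Start from any partition. If $v\in A$ has $d_A(v)\ge a$, then $d_B(v)<b$, so
moving $v$ to $B$ decreases $e(A)+e(B)+b|A|+a|B|$. The same holds with the
sides exchanged. Make such moves until none is available.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $G$ be a graph on $ks$ vertices with $\Delta(G)<k$, and let
$1\le a\le\ceil{k/2}$. If $A\subseteq V(G)$ is $a$-good and $|A|<as$, then
$A+y$ is $a$-good for some vertex $y\notin A$.
\end{lemma}

\begin{proof}
Partition $A$ into independent sets $X_1,\dots,X_a$ of size at most $s$, with
$|X_1|<s$, and write $A_j=X_1\cup\dots\cup X_j$. In round $j=1,2,\dots$ we will
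find a vertex $y_j\notin A_j$ such that $A_j+y_j$ is $j$-good. If $y_j\notin A$,
then adding the sets $X_{j+1},\dots,X_a$ shows that $A+y_j$ is $a$-good, and we
stop. This happens by round $a$ at the latest. If $y_j\in A$, we renumber
$X_{j+1},\dots,X_a$ so that $y_j\in X_{j+1}$, and continue.

Consider round $j$. For every $i\le j$,
\begin{equation}\label{eq:room}
\text{if $v\notin A_i$ has no neighbor in $X_i$, then $A_i+v$ is $i$-good.}
\end{equation}
Indeed, for $i=1$ there is room for $v$ in $X_1$. For $i>1$, combine the
$(i-1)$-good set $A_{i-1}+y_{i-1}$ with the independent set $X_i-y_{i-1}+v$.

Let $R=V(G)\setminus A_j$ and $r=k-j$. Then $|R|>rs$, and $k-1\le 2r$ because
$j\le\ceil{k/2}$. Let $S$ consist of the vertices of $X_j$ that have a neighbor
in each of $X_1,\dots,X_{j-1}$ (so $S=X_1$ if $j=1$). A vertex of $S$ has at
most $(k-1)-(j-1)=r$ neighbors in $R$, and any vertex has at most $2r$. Hence
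\[
  \sum_{y\in R}\bigl(2d_S(y)+d_{X_j\setminus S}(y)\bigr)
  \le 2r|X_j|\le 2rs<2|R|.
\]
So some $y_j\in R$ has no neighbor in $S$ and at most one neighbor in $X_j$.

If $y_j$ has no neighbor in $X_j$, then $A_j+y_j$ is $j$-good
by~\eqref{eq:room}. Otherwise let $w$ be its only neighbor there. As
$w\notin S$, it has no neighbor in some $X_i$ with $i<j$, so $A_i+w$ is $i$-good
by~\eqref{eq:room}. Adding the independent sets $X_{i+1},\dots,X_{j-1}$ and
$X_j-w+y_j$ shows that $A_j+y_j$ is $j$-good.
\end{proof}

\subsection{Proof of the Hajnal--Szemer\'edi theorem}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
We show by induction on $k$ that $V(G)$ is $k$-good whenever $\Delta(G)<k$ and
$|V(G)|\le ks$. For $k=1$ there are no edges, so let $k\ge2$. By adding isolated
vertices we may assume that $|V(G)|=ks$.

Take $(A,B)$ from Lemma~\ref{lem:split}, with
$\{a,b\}=\{\floor{k/2},\ceil{k/2}\}$. Since $|A|+|B|=as+bs$, we may assume by
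symmetry that $|A|\le as$. By induction, $A$ is $a$-good. Repeated use of
Lemma~\ref{lem:grow} enlarges it to an $a$-good set with exactly $as$ vertices.
The other $bs$ vertices all lie in $B$, so they form a $b$-good set by
induction. Thus $V(G)$ is $k$-good.

Now let $G$ have $n\ge1$ vertices and $\Delta(G)<k$. Put $s=\ceil{n/k}$ and add
a disjoint clique on $ks-n<k$ vertices. By the above, the new graph splits into
$k$ independent sets, necessarily of size exactly $s$. Each of them loses at
most one vertex when the clique is removed.
\end{proof}

\section{The digraph case}

\subsection{Reduction to graphs}

The next lemma and its proof come from~\cite[Lemma~3.1]{AOPRS}. That local
improvements suffice, and give an algorithm, was observed
in~\cite[Lemma~2.2]{CDKWY}.

\begin{lemma}\label{lem:order}
For every digraph $D$ there is a graph $G$ on $V(D)$ in which each vertex $v$
has degree at most $\dmin(v)$, and whose independent sets contain no directed
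cycle of $D$.
\end{lemma}

\begin{proof}
List the vertices in any order, and call an arc \emph{backward} if its head
precedes its tail. A vertex $v$ lies on $d^-(v)$ backward arcs if it is moved to
the front, and on $d^+(v)$ if it is moved to the end. Arcs not incident with $v$
are unaffected. So as long as some $v$ lies on more than $\dmin(v)$ backward
arcs, one of these moves lowers the total number of backward arcs. When no such
$v$ remains, let $G$ join the ends of each backward arc. Every directed cycle
uses a backward arc, so $G$ is as required.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (i), the graph $G$ of Lemma~\ref{lem:order} has $\Delta(G)<k$.
Theorem~\ref{thm:HS} gives an equitable $k$-coloring of $G$, and this is an
equitable acyclic $k$-coloring of $D$. Since
\begin{equation}\label{eq:deg}
  \dmin\le d^{\pm}\le\dmax \qquad\text{and}\qquad 2\dmin\le d\le 2\dmax,
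\end{equation}
hypothesis (iv) implies (ii) and (iii), and each of those implies (i). So the
coloring exists in all four cases. Conversely, the statement for any one
hypothesis includes the statement for~(iv), which gives Theorem~\ref{thm:HS} on
replacing each edge of a graph by two opposite arcs. This proves the
equivalences.

It remains to time the steps above. Let $n=|V(D)|$. If $k\ge n$ we use singleton
classes, so assume $k<n$.

In Lemma~\ref{lem:order}, begin by listing first the vertices with $d^-<k$.
By~(i), the others have $d^+<k$. Each backward arc enters a vertex of the first
kind or leaves one of the second kind, so there are fewer than $kn$ backward
arcs, and hence fewer than $kn$ moves. With an adjacency matrix and a counter at
each vertex, a move takes time $O(n)$.

Let $T(k)$ be the time taken by the induction of Section~\ref{sec:graphs} on a
graph with $N=ks$ vertices. Lemma~\ref{lem:split} makes $O(kN)$ moves, each
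taking time $O(N)$ if we maintain $d_A$ and $d_B$. Lemma~\ref{lem:grow} is used
at most $N$ times, with at most $k$ rounds each time. Round $j$ scans the at most
$sk$ edges meeting $X_j$, picks $y_j$, and stores a partition of $A_j+y_j$, all
in time $O(N)$. Thus
\[
  T(k)\le T(\floor{k/2})+T(\ceil{k/2})+O(k^3s^2),
\]
which gives $T(k)=O(k^3s^2)$. For $s=\ceil{n/k}$ we have $ks<2n$, so the total
time is $O(kn^2)$.
\end{proof}

\section{Concluding Remarks}

Our time bound matches the bounds for graphs in~\cite{KKMS,DeB}. For a digraph
with $m$ arcs, the bound given in~\cite{CDKWY} is $O(nm+kn^2)$; the choice of
initial order above removes the first term.

There is also an Ore-type companion to Theorem~\ref{thm:main}
\cite[Theorem~1.6]{CDKWY}. For $k\ge2$ it gives an equitable acyclic
$k$-coloring when one of the quantities
\[
  \dmin(x)+\dmin(y),\qquad d^{\circ}(x)+d^{\bullet}(y),\qquad
  \tfrac12\bigl(d(x)+d(y)\bigr),\qquad \dmax(x)+\dmax(y)
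\]
is less than $2k$ on all arcs $xy$, where $\circ,\bullet\in\{+,-\}$ are fixed.
It rests on the theorem of Kierstead and Kostochka~\cite{KKore} that a graph has
an equitable $k$-coloring if the degrees of any two adjacent vertices sum to less
than $2k$. Indeed, by~\eqref{eq:deg} the first quantity is the least of the four,
and every edge of the graph in the proof of Lemma~\ref{lem:order} comes from an
arc, so their theorem applies to that graph. Replacing edges by pairs of opposite
arcs gives the converse implications. This is the deduction made
in~\cite{CDKWY}, and we claim no simplification of the Ore-type theorem.

Lemma~\ref{lem:grow} itself fails under the Ore-type condition. Take $k=2$,
$s=3$, and $a=1$, let $G$ consist of two disjoint three-vertex paths, and let $A$
consist of their centers. A halving proof in that setting would need a more
careful choice of cut, or moves in both directions across it.

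\end{document}
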